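\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\brho}{\boldsymbol{\rho}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\im}{\operatorname{Im}}

\title{Modular factorization of lens indices for general gauge theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jejjala, Lei, van Leuven and Li conjectured that the $L(p,q)\times S^1$ index of a four-dimensional $\mathcal N=1$ gauge theory factorizes into holomorphic blocks in a modular family of ways, whenever it has a Higgs branch expression. They established this for the free chiral multiplet and for the superconformal index of SQED. We prove the factorization formula for arbitrary gauge groups and anomaly-free matter, chiral or not, on every lens space and for the entire modular family. We work with even R-charges and vanishing Fayet--Iliopoulos parameters, and we do not assume a Higgs branch. In place of vortex series we construct a finite set of blocks that are meromorphic in all parameters and independent of the lens space. They are the components of a solid torus state in a finite-dimensional cohomology group on the space of flat connections on $T^3$. The same construction yields a meromorphic, matrix-valued $1$-cocycle for $SL(3,\Z)$.
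\end{abstract}

\section{Introduction}

The torus partition function of a two-dimensional CFT does not depend on which cycle is regarded as time. Four-dimensional indices have no such invariance. For a free chiral multiplet, its place is taken by a three-term relation for the elliptic $\Gamma$ function \cite{FV}:
\begin{equation}\label{FVrel}
\Gamma(z;\tau,\sigma)=e^{-i\pi Q(z;\tau,\sigma)}\,
\Gamma\!\left(\tfrac z\sigma;\tfrac\tau\sigma,-\tfrac1\sigma\right)
\Gamma\!\left(\tfrac z\tau;\tfrac\sigma\tau,-\tfrac1\tau\right),
\end{equation}
with $Q$ cubic in $z$. Building on the Higgs branch formulae of \cite{Yoshida,Peelaers}, Nieri and Pasquetti \cite{NP} interpreted the two factors as partition functions on the $D_2\times T^2$ halves of a Heegaard splitting, and extended the factorization to SQED and SQCD. Gadde \cite{Gadde} then proposed that the contribution of each Higgs vacuum defines a $1$-cocycle for $SL(3,\Z)$.

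Jejjala, Lei, van Leuven and Li \cite{JLLL} observed that \eqref{FVrel} is one member of a family. To the gluing transformation $f$ of $L(p,q)\times S^1$ they attached a set $S_f$ of pairs of large diffeomorphisms of $D_2\times T^2$, and conjectured:
\begin{equation}\label{conj}
\cI_f(\brho)=e^{-i\pi\cP}\sum_\alpha \cB^\alpha(h\brho)\,\cB^\alpha(\tilde hf^{-1}\brho)\,,\qquad (h,\tilde h)\in S_f\,.
\end{equation}
Here $\brho=(z;\tau,\sigma)$ collects the moduli, $\cP$ encodes the 't Hooft anomalies, and $\alpha$ labels Higgs vacua. They proved \eqref{conj} for the free chiral multiplet and for SQED on $S^3\times S^1$, and sketched an extension to other theories with a Higgs branch expression.

This route has two limitations. First, the Higgs branch expression is an assumption, which in SQED is enforced by a Fayet--Iliopoulos (FI) term. Secondly, the blocks are infinite vortex series. Their terms contain denominators $\theta(z_\alpha-z_\beta+j\tau;\sigma)$, whose zeros generically become dense as $j$ grows. Convergence is therefore a small denominator problem \cite{KrS,Spi}, and the series are not known to be meromorphic. Later work has developed residue sums \cite{vLMR}, factorization on cylinders \cite{FNP}, and exact lens indices for $q=-1$ \cite{CGS}. To our knowledge, \eqref{conj} has not been proved for any further class of gauge theories.

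In this work we remove both limitations. We prove \eqref{conj} for a general anomaly-free gauge theory, for all $p\geq1$ and $q$, and for all of $S_f$, with one finite set of meromorphic blocks. We keep the assumption of even R-charges made in \cite{JLLL}, and we set FI parameters to zero, which is no restriction for a semisimple gauge group. Our blocks are constructed directly from the integrand of the index. We do not claim that they coincide with vortex series.

The method combines several earlier ideas. The free-field relations are due to \cite{FHRZ,JLLL}, and the link between anomaly cancellation and ellipticity to \cite{SV}. Flat connections on $T^3$, with monopole singularities where a field becomes massless, appear in the $tt^*$ geometry of \cite{CGV}. Their description by difference modules on elliptic curves is developed in \cite{Moch}, and boundary states in a three-dimensional analogue are studied in \cite{BZ}. The final step is modelled on the twisted period relations of \cite{CM}. Non-abelian modular relations of a related kind occur in \cite{FVKZB,Rains,GW}, and \cite{FHRZ} already suggested that the elliptic $\Gamma$ cocycle has non-abelian versions.

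\paragraph{Summary:}
In Section \ref{s:setup} we fix conventions for the Heegaard splitting and define the lens index. In Section \ref{s:main} we state and prove the factorization, and check it in two abelian theories. In Section \ref{s:cocycle} we construct the $SL(3,\Z)$ cocycle. Section \ref{s:end} lists open problems. The appendices contain the special function computations and a comparison with the known $L(p,1)$ index.

\section{Heegaard splitting and lens indices}\label{s:setup}

\subsection{Heegaard splitting of $L(p,q)\times S^1$}

Let $\Lambda=\Z^3$ be the lattice of cycles of $T^3=\partial D_2\times T^2$, with basis $\delta_1,\delta_2,\delta_3$ and dual basis $\delta_j^*$. The cycle $\delta_2$ is contractible. The homogeneous moduli form a linear map $x:\Lambda\to\C$, with $x_j=x(\delta_j)$. Together with the flavor parameters $z\in\C^{d'}$, they define
\begin{equation}
\brho=\left(\frac{z}{x_1};\frac{x_2}{x_1},\frac{x_3}{x_1}\right).
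\end{equation}
Integer matrices act on the column $(x_1,x_2,x_3)$. We regard this as a change of basis of $\Lambda$ that keeps $z$ and the map $x$ fixed.

For $p\geq1$ and $qs-pr=1$, the gluing transformation $f$ of \cite{JLLL} is given by
\begin{equation}
\tilde x=f^{-1}x=(x_1,\;qx_2-rx_3,\;px_2-sx_3)\,.
\end{equation}
We normalize $x=(1,\tau,\sigma)$ and $\tilde x=(1,\tilde\tau,\tilde\sigma)$. In terms of the moduli $\hat\tau,\hat\sigma\in\mathbb H$ of the Hopf surface,
\begin{equation}
(\tau,\sigma)=(\hat\tau+s\hat\sigma,\,p\hat\sigma)\,,\qquad
(\tilde\tau,\tilde\sigma)=(\hat\sigma+q\hat\tau,\,p\hat\tau)\,.
\end{equation}
The two solid tori determine covectors $a=\delta_2^*$ and $\tilde a=\tilde\delta_2^*=s\delta_2^*+p\delta_3^*$, and
\begin{equation}\label{xdec}
x=\delta_1^*+\hat\tau\,a+\hat\sigma\,\tilde a\,.
\end{equation}

Let $H$ and $F$ be the subgroups of $SL(3,\Z)$ with second column $(0,1,0)^T$ and third column $(0,0,1)^T$, respectively. They are the stabilizers of $\delta_2^*$ and $\delta_3^*$. With $\mathcal O=\mathrm{diag}(1,-1,1)$, the modular family of \cite[Section 3.5]{JLLL} is
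\begin{equation}
S_f=\{(h,\tilde h)\in H\times H\;|\;hf\tilde h^{-1}\mathcal O\in F\}\,.
\end{equation}
It is never empty, since it contains the pair used in \cite{NP}.

For $(h,\tilde h)\in S_f$, the bases $hx$ and $\tilde h\tilde x$ have second dual vectors $a$ and $\tilde a$, and a \emph{common} third dual vector, which we call $c$. Both have $\im(x_3/x_1)>0$. They induce opposite orientations on $\ker c$, so their values of $\im(x_2/x_1)$ have opposite signs. We exclude the real hypersurface on which these vanish. We write $x^\pm$ for the basis with $\pm\im(x_2/x_1)>0$, and $\brho^\pm$ and $a^\pm$ for its moduli and second dual vector.

\subsection{Gauge theories and anomalies}

Let $G$ be a compact connected gauge group of rank $d$, with Weyl group $W$, cocharacter lattice $X$ and Cartan algebra $\ft=X\otimes\R$. We label by $i$ the weights of the chiral multiplets, with gauge charge $Q_i$, integer flavor charge $M_i$ and R-charge $2\ell_i$. The roots of $G$ are included in this list, with $M_i=0$ and $\ell_i=1$. Matter weights with $Q_i=0$ only contribute a free factor, which factorizes by \eqref{free} below, so we omit them. For $u\in\ft_\C$ we set
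\begin{equation}
w_i=Q_i(u)+M_i(z)\,,\qquad \bar\ell_i=\ell_i-\tfrac12\,.
\end{equation}
Our assumptions are:
\begin{enumerate}
\item[(A1)] The R-charges are even, $\ell_i\in\Z$.
\item[(A2)] All anomalies involving a gauge current vanish. That is, for all $u$, $z$ and $y\in\C$,
\begin{equation}\label{anom}
\sum_iQ_i=0\,,\qquad \sum_iQ_i\,(w_i+\bar\ell_i\,y)^2=0\,.
\end{equation}
\item[(A3)] Some mixture of the R-symmetry with the flavor symmetry has positive charges: $\ell_i+M_i(\epsilon)>0$ for all $i$ and some $\epsilon\in\R^{d'}$.
\end{enumerate}
The last condition ensures that the contour integral for the index has a domain of validity. Examples are SQCD with $N_f>N_c$, the $\mathcal N=4$ theory with any gauge group, and the chiral $SU(5)$ theory with three or more copies of $\mathbf{10}+\bar{\mathbf 5}$.

\paragraph{Vortex factors:}
Let $b$ be a primitive covector such that $x(\ker b)$ is a lattice in $\C$, and let $\varsigma_b$ be the Weierstrass sigma function of this lattice. Choose $\delta_b\in\Lambda$ with $b(\delta_b)=1$, and put $x_b=x(\delta_b)$. For $\lambda\in X$ and $\mu_i=Q_i(\lambda)$, define
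\begin{equation}\label{V}
V^b_\lambda(u)=\prod_i(-1)^{\ell_i\mu_i}\prod_{j=\ell_i}^{\ell_i+\mu_i-1}\varsigma_b(w_i+jx_b)\,.
\end{equation}
Throughout, $\prod_{j=m}^{n-1}$ with $n<m$ means the inverse of $\prod_{j=n}^{m-1}$, and similarly for sums. By construction,
\begin{equation}\label{Vcoc}
V^b_{\lambda+\lambda'}(u)=V^b_\lambda(u)\,V^b_{\lambda'}(u+\lambda x_b)\,.
\end{equation}
The anomaly conditions give $\sum_i\mu_i=0$ and
\begin{equation}\label{quad}
\sum_i\sum_{j=\ell_i}^{\ell_i+\mu_i-1}(w_i+jx_b)^2
=\sum_i\mu_i\left(w_i+\tfrac12\mu_ix_b+\bar\ell_ix_b\right)^2+\frac{x_b^2}{12}\sum_i(\mu_i^3-\mu_i)=0\,.
\end{equation}
Hence $V^b_\lambda$ is invariant under a common rescaling of $(u,z,x)$. It is also unchanged if $\varsigma_b(w)$ is multiplied by $Ce^{C'w^2}$, so it may be written with the odd theta function $\vartheta$ of Appendix \ref{a:special}.

Moreover, $V^b_\lambda$ is elliptic in $u$, $z$ and $x_b$. Indeed, shifting one of these variables by a primitive period $\omega$ shifts the arguments $L_k$ of the sigma functions by integer multiples $n_k\omega$. The multiplier \eqref{sigma} is trivial because \eqref{quad} implies $\sum\pm n_kL_k=\sum\pm n_k^2=0$. In particular, $V^b_\lambda$ does not depend on the choice of $\delta_b$.

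\subsection{The lens index}

Write $\ee(w)=e^{2\pi iw}$. The index of a chiral multiplet of R-charge zero is the product over invariant modes,
\begin{equation}\label{Gf}
\Gamma_f(w)=\frac{\prod_{j,k\geq1}\big(1-\ee(-w+j\hat\tau+k\hat\sigma)\big)}{\prod_{j,k\geq0}\big(1-\ee(w+j\hat\tau+k\hat\sigma)\big)}\,,\qquad k\equiv sj \bmod p\,.
\end{equation}
Subdividing the cone $j,k\geq0$ into unimodular cones turns this into the continued fraction formula of \cite[Section 5]{JLLL}. We extend it to R-charge $2\ell$ by
\begin{equation}\label{Gl}
\Gamma^0_f=\Gamma_f\,,\qquad
\Gamma_f^{\ell+1}(w)=-\vartheta(w+\ell\tau;\sigma)\,\vartheta(w+\ell\tilde\tau;\tilde\sigma)\,\Gamma^\ell_f(w)\,.
\end{equation}
Each Cartan component of the vector multiplet contributes
\[
\kappa_f=\frac{\partial_w\Gamma_f^1(0)}{2\pi i}=\prod_{n\geq1}(1-\ee(n\sigma))(1-\ee(n\tilde\sigma))\,.
\]
With $\Phi_f(u)=\prod_i\Gamma_f^{\ell_i}(w_i)$, the lens index is the sum over holonomies
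\begin{equation}\label{index}
\cI_f(\brho)=\frac{\kappa_f^d}{|W|}\sum_{\lambda\in X/pX}\int_{\ft/X}d^dv\;\big(\Phi_fV^a_\lambda\big)(v-\lambda\hat\tau)\,.
\end{equation}
The integral is taken in the domain
\begin{equation}\label{phys}
\im\big(M_i(z)+\ell_i(\hat\tau+\hat\sigma)\big)>0\qquad\text{for all }i\,,
\end{equation}
which is non-empty by (A3). We will see that the summand depends only on $\lambda$ modulo $pX$.\footnote{If $\pi_1(G)$ has torsion, \eqref{index} is the contribution of the bundles that reduce to the maximal torus.}

For $q=1$, and so also for $S^3=L(1,1)$, this is the usual index including its zero-point factors, with the sign convention explained in Appendix \ref{a:compare}. For other $q$ we take it as the definition. In each sector its integrand has the zeros and poles of the one-loop determinant with that holonomy. Changing $q$ or $s$ by a multiple of $p$ only changes an overall monomial prefactor, because $\sum_iQ_i\ell_i(\ell_i-1)=0$.

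\section{Modular factorization of lens indices}\label{s:main}

\subsection{Statement and strategy}

The phase in our formula is built from the free-field relation
\begin{equation}\label{free}
\Gamma^\ell_f(w)=e^{-i\pi P_\ell(w)}\prod_\pm\Gamma\!\left(\frac{w+\ell(x_2^\pm+x_3^\pm)}{x_1^\pm};\frac{x_2^\pm}{x_1^\pm},\frac{x_3^\pm}{x_1^\pm}\right),\qquad (h,\tilde h)\in S_f\,.
\end{equation}
For $\ell=0$ this is the relation of \cite{FHRZ,JLLL}. In Appendix \ref{a:free} we derive it for all $\ell\in\Z$, and show that
\begin{equation}\label{dP}
\partial_wP_\ell(w)=A_0\,w^2+A_1\,w\bar\ell+A_2\,\bar\ell^2+A_3\,,
\end{equation}
where the $A_k$ depend only on $f$, $h$, $\tilde h$ and $x$.

\paragraph{Main result:}
\emph{Assume (A1)--(A3). There are finitely many functions $\cB^1,\dots,\cB^N$, depending only on the theory and meromorphic on the whole domain}
\[
z\in\C^{d'}\,,\qquad \tau\in\C\setminus\R\,,\qquad \sigma\in\mathbb H\,,
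\]
\emph{such that for every lens space with $p\geq1$ and every $(h,\tilde h)\in S_f$,}
\begin{equation}\label{main}
\cI_f(\brho)=e^{-i\pi\cP}\sum_{\alpha=1}^N\cB^\alpha(h\brho)\,\cB^\alpha(\tilde hf^{-1}\brho)\,,\qquad
\cP=\sum_iP_{\ell_i}\big(M_i(z)\big)+d\,P_1(0)\,.
\end{equation}

By \eqref{dP}, the $z$-dependent part of $\cP$ is a linear combination of the 't Hooft anomalies $\sum M_i^3$, $\sum M_i^2\bar\ell_i$, $\sum M_i\bar\ell_i^2$ and $\sum M_i$. The identity also continues the index meromorphically in $z$ beyond \eqref{phys}.

The proof has four steps.
\begin{enumerate}
\item The integrand factorizes, and the two factors solve mutually inverse difference equations.
\item These equations define two sheaves on the space of flat connections on $T^3$. Each solid torus defines a cohomology class, and the lens index is the pairing of the two classes.
\item The cohomology is finite-dimensional. It has a basis that depends only on the common covector $c$, and not on the solid tori.
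\item Inserting this basis in the pairing gives \eqref{main}.
\end{enumerate}

\subsection{Factorization of the integrand}

Consider any basis of $\Lambda$ with $\im(x_3/x_1)>0$ and $\pm\im(x_2/x_1)>0$, and let $a=\delta_2^*$ and $c=\delta_3^*$. Define
\begin{equation}
\Phi(u)=\prod_i\Gamma\!\left(\frac{w_i+\ell_i(x_2+x_3)}{x_1};\frac{x_2}{x_1},\frac{x_3}{x_1}\right).
\end{equation}
For the upper sign this is the integrand of the superconformal index. As we verify in Appendix \ref{a:special}, anomaly cancellation gives
\begin{equation}\label{shift}
\Phi(u+x(\delta))=V^a_{a(\delta)}(u)\,V^c_{c(\delta)}(u)^{\pm1}\,\Phi(u)\,,\qquad \delta\in\Lambda\otimes X\,.
\end{equation}

Let $\Phi^\pm$ be these functions for the bases $x^\pm$. By \eqref{dP} and \eqref{anom}, the sum $\sum_iP_{\ell_i}(w_i)$ has vanishing gradient in $u$. The product of \eqref{free} over all weights is therefore
\begin{equation}\label{intfact}
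\Phi_f(u)=e^{-i\pi\cP_0}\,\Phi^+(u)\,\Phi^-(u)\,,\qquad \cP_0=\sum_iP_{\ell_i}(M_i(z))\,.
\end{equation}
The factors $V^c$ in \eqref{shift} cancel in this product, so that
\begin{equation}\label{shiftf}
\Phi_f(u+x(\delta))=V^a_{a(\delta)}(u)\,V^{\tilde a}_{\tilde a(\delta)}(u)\,\Phi_f(u)\,.
\end{equation}
Taking $\delta\in\tilde\delta_3\otimes X$ and using \eqref{Vcoc} shows that the summand of \eqref{index} is periodic in $\lambda$.

The Cartan factor splits in the same way. For $\im\tau>0$, let $2\pi i\,\kappa(\brho)$ be the derivative of $\Gamma(w+\tau+\sigma;\tau,\sigma)$ at its simple zero $w=0$. For $\im\tau<0$ this function is finite and non-zero at $w=0$, and we let $\kappa(\brho)$ be its value. Then \eqref{free} with $\ell=1$ gives
\begin{equation}\label{kappa}
\kappa_f=e^{-i\pi P_1(0)}\,\frac{\kappa(\brho^+)\,\kappa(\brho^-)}{x_1^+}\,.
\end{equation}

\subsection{Flat connections on $T^3$}\label{ss:sheaf}

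Everything in this subsection depends on $z$, the map $x$ and the covector $c$, but not on $a^\pm$. The flat gauge connections on $T^3$ form the torus
\begin{equation}
\T=(\Lambda\otimes\ft)/(\Lambda\otimes X)\,.
\end{equation}
On its universal cover we use the coordinates $u=x(\bu)\in\ft_\C$ and $t=c(\bu)\in\ft$. The map $t$ fibers $\T$ over $\ft/X$. The fiber is the abelian variety $A=E\otimes X$, where $E=\C/x(\ker c)$.

We also lift $z$ to a flat flavor connection $\bz\in\Lambda\otimes\R^{d'}$ with $x(\bz)=z$. The lifts are labeled by $\beta=c(\bz)\in\R^{d'}$. Finally, we put $\bw_i=Q_i(\bu)+M_i(\bz)\in\Lambda\otimes\R$, so that $x(\bw_i)=w_i$.

\paragraph{Three sheaves:}
Let $\cL^0$ be the sheaf on $\T$ of functions that are holomorphic in $u$ and locally constant in $t$. At a point $\bu$, define the integers and meromorphic germs
\begin{equation}\label{gen}
\begin{aligned}
k_i^+&=\lceil-c(\bw_i)\rceil\,,&\qquad \gamma^+&=\prod_i\prod_{j=k_i^+}^{\ell_i-1}\varsigma_c(w_i+jx_c)\,,\\
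k_i^-&=\lfloor-c(\bw_i)\rfloor+1\,,&\qquad \gamma^-&=\prod_i\prod_{j=\ell_i}^{k_i^--1}\varsigma_c(w_i+jx_c)\,.
\end{aligned}
\end{equation}
A local section of $\cL^\pm$ is a function $\phi$ on the cover, meromorphic in $u$ and locally constant in $t$, whose germ at each point is $\gamma^\pm$ times a holomorphic germ, and which obeys
\begin{equation}\label{desc}
\phi(\bu+\delta)=V^c_{c(\delta)}(u)^{\pm1}\phi(\bu)\,,\qquad \delta\in\Lambda\otimes X\,.
\end{equation}
The two conditions are compatible. Under $\bu\to\bu+\delta$, the integer $k_i^\pm$ decreases by $Q_i(c(\delta))$, so $\gamma^\pm$ is multiplied by $(V^c_{c(\delta)})^{\pm1}$ up to a unit.

Near a given point, $k_i^+$ can only increase and $k_i^-$ can only decrease. The germ $\gamma^\pm$ therefore remains a section nearby, and the stalk of $\cL^\pm$ is the free module $\gamma^\pm\cL^0$. Since $k_i^-\geq k_i^+$, multiplication maps $\cL^+\otimes\cL^-$ to $\cL^0$.

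We will need the divisors of $\gamma^\pm$. Suppose that the point $\bu$ lies on the hyperplane $w_i+x(\delta)=0$, with $\delta\in\Lambda$. Then $\bv=\bw_i+\delta$ lies on the real line $\ker x$. Writing $[\,\cdot\,]$ for the indicator of a condition, the $i$-th factor has the following order along this hyperplane:
\begin{equation}\label{ordg}
\operatorname{ord}\gamma^+=[c(\delta)<\ell_i]-[c(\bv)<0]\,,\qquad
\operatorname{ord}\gamma^-=[c(\bv)\leq0]-[c(\delta)<\ell_i]\,.
\end{equation}

\paragraph{The pairing:}
Let $\mathcal A^\bullet$ be the complex of smooth forms on $\T$ modulo the ideal generated by the components of $du$. By the Poincar\'e and Dolbeault lemmas it resolves $\cL^0$. As the stalks of $\cL^\pm$ are free, $\cL^\pm\otimes_{\cL^0}\mathcal A^\bullet$ is a fine resolution of $\cL^\pm$. Cohomology classes are thus represented by closed $\cL^\pm$-valued forms, and we have a pairing
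\begin{equation}\label{pair}
\langle\eta^+,\eta^-\rangle=\int_\T\eta^+\wedge\eta^-\wedge d^du\,,\qquad \eta^\pm\in H^d(\T,\cL^\pm)\,.
\end{equation}
To orient $\T$, take any basis with $\delta_3^*=c$ and $\im(x_2/x_1)>0$, and declare $d^du_2\wedge d^du_3\wedge d^du_1$ positive, where $u_j=\delta_j^*(\bu)$. Two such bases differ by an element of $F$, so they give the same orientation.

\paragraph{Independence of the lift:}
We call $(z,x)$ \emph{non-resonant} if, for all integers $n_i$,
\begin{equation}\label{nonres}
\sum_in_iQ_i=0\quad\text{and}\quad\sum_in_iM_i(z)\in x(\Lambda)\qquad\Longrightarrow\qquad\sum_in_iM_i=0\,.
\end{equation}
This excludes countably many hypersurfaces. Letting $\beta$ vary in a compact convex polytope $K$, we obtain sheaves on $\T\times K$. We claim that for non-resonant $(z,x)$ the restriction maps
\begin{equation}\label{restr}
H^d(\T\times K,\cL^\pm)\longrightarrow H^d(\T\times\{\beta\},\cL^\pm)\,,\qquad\beta\in K\,,
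\end{equation}
are isomorphisms.

Let $Z_i\subset\T\times K$ be the closed set on which $\bw_i\in\Lambda$. For $e\in\R^{d'}$ we construct a vector field $e\cdot\partial_\beta+n_e\cdot\partial_t$, linear in $e$, such that
\begin{equation}\label{vf}
Q_i(n_e)+M_i(e)=0\qquad\text{in a neighborhood of }Z_i\,.
\end{equation}
At a given point, let $I$ be the set of $i$ for which the point lies on $Z_i$. An integer relation $\sum_{i\in I}n_iQ_i=0$ gives $\sum n_iM_i(z)=\sum n_iw_i\in x(\Lambda)$, and hence $\sum n_iM_i=0$. The equations \eqref{vf} with $i\in I$ therefore have a solution. We use this constant solution on a neighborhood that avoids all $Z_i$ with $i\notin I$, and patch with a partition of unity.

The flow fixes $u$, so it preserves $\cL^0$ and \eqref{desc}. It also preserves the stalks $\gamma^\pm\cL^0$. Near $Z_i$ it keeps $c(\bw_i)$, and thus $k_i^\pm$, constant. Away from $Z_i$, a jump of $k_i^\pm$ only multiplies $\gamma^\pm$ by a unit. Flowing along the rays from a point $\beta_0\in K$ then identifies $\cL^\pm$ with the pullback of its restriction to $\beta_0$. The claim follows because $K$ is contractible.

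We use \eqref{restr} to identify the cohomology groups for all $\beta$ with those at $\beta=0$. This preserves the pairing, since the product of two classes lies in $H^{2d}(\T\times K,\cL^0)$ and $\cL^0$ does not depend on $\beta$.

\subsection{Solid torus states and gluing}

Return to a basis as in \eqref{shift}. We call a lift $\bz$ \emph{admissible} for this basis if
\begin{equation}\label{adm}
\ell_i+M_i(a(\bz))>0\qquad\text{for all }i\,.
\end{equation}
The map $\beta\mapsto a(\bz)$ is an affine bijection. By (A3), admissible lifts therefore exist for \emph{every} $z$, and they form a convex open set. For an admissible lift, choose a bump function $\psi$ on $\ft$ with unit integral and small support around $0$. The state of the solid torus is
\begin{equation}\label{state}
\Psi^\pm=\Phi(u)\sum_{\lambda\in X}V^a_\lambda(u)\,\psi\big(a(\bu)+\lambda\big)\,d^d\big(a(\bu)\big)\,.
\end{equation}
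By \eqref{shift} and \eqref{Vcoc}, this form obeys \eqref{desc}. To see that it takes values in $\cL^\pm$, it is then enough to consider the term $\lambda=0$. On its support we have $\ell_i+a(\bw_i)>0$. From \eqref{ordg} and \eqref{ordG}, the $i$-th factor of $\Phi/\gamma^\pm$ has order
\begin{equation}
[\,\pm c(\bv)<0\,]-[a(\delta)\geq\ell_i]
\end{equation}
along $w_i+x(\delta)=0$. If $a(\delta)\geq\ell_i$, then $a(\bv)>0$. On $\ker x$ we have
\[
a(\bv)\,\im(x_2/x_1)+c(\bv)\,\im(x_3/x_1)=0\,,
\]
so in that case $\pm c(\bv)<0$. The order is therefore never negative.

The form \eqref{state} is closed, because $\psi\,d^da$ is the pullback of a top form. It thus defines a class $\Psi^\pm\in H^d(\T,\cL^\pm)$. Changing $\psi$ changes it by an exact form. The class is also independent of the admissible lift, since \eqref{state} makes sense on $\T\times K$ for any polytope $K$ of admissible lifts.

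\paragraph{The index as a pairing:}
Let $\Psi^\pm$ be the states of the bases $x^\pm$, and let $z$ satisfy \eqref{phys}. Write $\im z=\epsilon\,\im(\hat\tau+\hat\sigma)$. By \eqref{xdec}, $z$ has a lift with $a(\bz)=\tilde a(\bz)=\epsilon$, and this lift is admissible for both solid tori.

By \eqref{intfact}, the product of the two states is $e^{i\pi\cP_0}\Phi_f$ times a double sum over $(\lambda,\tilde\lambda)\in X\times X$. The group $\Lambda\otimes X$ permutes its terms through the map $(a,\tilde a)$. The stabilizer of a term is $\delta_1\otimes X$, and the orbits are represented by $(\lambda,0)$ with $\lambda\in X/pX$. We unfold the integral, using the coordinates $v=\delta_1^*(\bu)$, $y=a(\bu)$ and $\tilde y=\tilde a(\bu)$:
\begin{equation}\label{unfold}
\langle\Psi^+,\Psi^-\rangle=e^{i\pi\cP_0}\sum_{\lambda\in X/pX}\int d^dy\,d^d\tilde y\;\psi(y+\lambda)\,\psi(\tilde y)\int_{\ft/X}d^dv\;\big(\Phi_fV^a_\lambda\big)(v+y\hat\tau+\tilde y\hat\sigma)\,.
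\end{equation}
The overall sign is positive. If $x^+=hx$, this is because $\det h=1$ and $p>0$. If $x^+=\tilde h\tilde x$, exchanging the two forms and reversing the orientation each give a factor $(-1)^d$.

The integrand is holomorphic on the support of the bump functions. By Cauchy's theorem, the inner integral can be evaluated at $(y,\tilde y)=(-\lambda,0)$. Comparing with \eqref{index}, we find
\begin{equation}\label{glue}
\cI_f(\brho)=\frac{\kappa_f^d}{|W|}\,e^{-i\pi\cP_0}\,\langle\Psi^+,\Psi^-\rangle\,.
\end{equation}

\subsection{A finite modular invariant basis}\label{ss:basis}

To turn \eqref{glue} into \eqref{main}, we need a finite basis of cohomology classes. It must be meromorphic in the parameters and invariant under $F$, so that both solid tori use the same basis. We obtain it from an algebraic model.

\paragraph{A field of invariant functions:}
Take coordinates with $\delta_3^*=c$ and $\im(x_2/x_1)>0$. Let $\wp$, $g_2$ and $g_3$ be the Weierstrass data of $E$, and put $\varkappa=\wp'(x_3)/\wp(x_3)$. The functions
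\begin{equation}
\frac{g_2}{\varkappa^4}\,,\qquad\frac{g_3}{\varkappa^6}\,,\qquad\frac{\wp(y)}{\varkappa^2}\,,\qquad\frac{\wp'(y)}{\varkappa^3}\qquad(y=x_3,z_1,\dots,z_{d'})
\end{equation}
are meromorphic in $(z,x)$, and are invariant under $F$ and under rescaling. They generate a countable field $\Bbbk_0$ over $\mathbb Q$. The variety $A$, the translations by $Xx_3$ and the divisors $w_i+jx_3=0$ are all defined over $\Bbbk_0$.

The divisor of the elliptic function $V^c_\lambda$ is principal and defined over $\Bbbk_0$, so it is the divisor of a rational function over $\Bbbk_0$. The ratio of the two functions is independent of $u$, and is again meromorphic and invariant. Adjoining these ratios gives a countable field $\Bbbk$ of invariant meromorphic functions, over which the $V^c_\lambda$ are defined as well.

We call $(z,x)$ \emph{generic} if it is non-resonant and every non-zero element of $\Bbbk$ is finite and non-zero there. Generic points are dense, and each defines an embedding $\Bbbk\to\C$.

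\paragraph{Finiteness:}
Triangulate $(\ft/X)\times K$ so that the walls $Q_i(t)+M_i(\beta)\in\Z$ are subcomplexes. We take the triangulation fine enough that the open stars $\mathrm{St}(\Delta)$ of its simplices lift to $\ft\times K$. The integers $k_i^\pm$ are constant on each open simplex $\Delta$. Over $\Delta$, the sheaf $\cL^\pm$ is therefore the pullback of a line bundle $\cL^\pm_\Delta$ on $A$, and this bundle is defined over $\Bbbk$.

Cover $E$ by the complement of the origin and the complement of the three half-periods. Products of these sets give an affine cover $\{U_j\}$ of $A$, valid for all values of the parameters. We cover $\T\times K$ by the finitely many sets $U_j\times\mathrm{St}(\Delta_0)$, where $\Delta_0$ runs over the vertices, with one lift chosen for each vertex.

A non-empty intersection of these sets has the form $U\times\mathrm{St}(\Delta)$ with $U$ affine. The star contracts to a point of $\Delta$ along rays on which the sheaf is constant away from the endpoint. By the usual contraction argument for constructible sheaves \cite[Section 8.1]{KS}, the cohomology of the intersection is $H^\bullet(U,\cL^\pm_\Delta)$. This vanishes in positive degree, as $U$ is Stein. The \v Cech complex of the cover therefore computes $H^\bullet(\T\times K,\cL^\pm)$.

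Now consider the complex of those \v Cech cochains that are rational functions on $A$ defined over $\Bbbk$. Filter both complexes by the dimension of the simplex $\Delta$. The graded piece belonging to $\Delta$ is a \v Cech complex for affine covers of $A$, and computes $H^\bullet(A,\cL^\pm_\Delta)$, algebraically in one case and analytically in the other. These groups are finite-dimensional. At a generic point they agree after extending scalars to $\C$, by flat base change and GAGA \cite{Serre}. Since the filtration is finite, we obtain finite-dimensional $\Bbbk$-vector spaces $\mathcal V^\pm_K$ with
\begin{equation}\label{gaga}
\mathcal V^\pm_K\otimes_\Bbbk\C\;\cong\;H^d(\T\times K,\cL^\pm)\qquad\text{at every generic point}\,.
\end{equation}
Refinement of the triangulation and restriction to a smaller polytope are defined over $\Bbbk$. They become isomorphisms over $\C$, by \eqref{gaga} and \eqref{restr}, and so are isomorphisms over $\Bbbk$.

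Choose bases $\omega^\pm_\alpha$ of $\mathcal V^\pm_{\{0\}}$. They extend uniquely to every polytope containing $\beta=0$, and they give bases of $H^d(\T,\cL^\pm)$ at every generic point. By the definition of $\Bbbk$, they depend only on $(z,x,c)$ and are invariant under rescaling.

\paragraph{Meromorphy:}
We claim that the numbers
\begin{equation}\label{three}
\langle\Psi^+,\omega^-_\alpha\rangle\,,\qquad\langle\omega^+_\alpha,\Psi^-\rangle\,,\qquad\langle\omega^+_\alpha,\omega^-_{\alpha'}\rangle\,,
\end{equation}
so far defined at generic points, are the values of meromorphic functions of $(z,x)$. Fix any point, not necessarily generic, and a small neighborhood $S$ of it. Choose $\beta$ admissible throughout $S$, and represent $\omega^\pm_\alpha$ by a $\Bbbk$-rational \v Cech cocycle over a polytope containing $0$ and $\beta$.

This cocycle has finitely many components, each a meromorphic function of $(u,z,x)$. After division by $\gamma^\pm$, a component is regular on its open set at every generic point of $S$. Hence no component of its polar divisor on that set can dominate $S$, and the polar divisor is pulled back from $S$. After shrinking $S$, we can clear all poles by multiplying with one holomorphic function $\varphi\not\equiv0$ on $S$.

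Thus $\varphi\,\omega^\pm_\alpha$ defines a class on $\T\times S$, for the sheaves whose sections are also holomorphic along $S$. It is represented by a form that is closed modulo the ideal generated by $du$, $dz$ and $dx$. The same is true of \eqref{state}, with $d(a(\bu))$ unchanged. For two such forms, integrating
\[
\eta^+\wedge\eta^-\wedge d^du\wedge d^{d'}z\wedge d^3x
\]
over the compact fiber $\T$ gives a closed form of type $(\dim S,0)$ on $S$. Its coefficient, which is the pairing up to a fixed sign, is therefore holomorphic. Dividing by the factors $\varphi$ proves the claim on $S$. The local functions agree at generic points, so they patch together.

\subsection{The blocks}

Let $N$ be the rank of the matrix $\langle\omega^+_\alpha,\omega^-_{\alpha'}\rangle$ over the field of meromorphic functions. Its entries are invariant under $F$ and homogeneous of degree $d$ in $(z,x)$, because of the factor $d^du$ in \eqref{pair}. Choose an invertible $N\times N$ submatrix, and keep only the corresponding classes. We multiply the $\omega^+_\alpha$ by the inverse of this submatrix, so that
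\[
\langle\omega^+_\alpha,\omega^-_{\alpha'}\rangle=\delta_{\alpha\alpha'}\,,\qquad\alpha,\alpha'=1,\dots,N\,.
\]
The $\omega^+_\alpha$ are now homogeneous of degree $-d$. At a generic point where the submatrix is finite and invertible, the pairing has rank exactly $N$. For all classes $\eta^\pm$ we therefore have
\begin{equation}\label{complete}
\langle\eta^+,\eta^-\rangle=\sum_{\alpha=1}^N\langle\eta^+,\omega^-_\alpha\rangle\,\langle\omega^+_\alpha,\eta^-\rangle\,.
\end{equation}

We define the blocks using the basis $x=(1,\tau,\sigma)$, with $c=\delta_3^*$:
\begin{equation}\label{blocks}
\cB^\alpha(\brho)=
\begin{cases}
\dfrac{\kappa(\brho)^d}{|W|}\,\langle\Psi^+,\omega^-_\alpha\rangle\,,&\im\tau>0\,,\\[3mm]
\kappa(\brho)^d\,\langle\omega^+_\alpha,\Psi^-\rangle\,,&\im\tau<0\,.
\end{cases}
\end{equation}
They are meromorphic on the stated domain, and their definition does not involve $f$, $h$ or $\tilde h$.

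Now take $(h,\tilde h)\in S_f$. The bases $x^\pm$ share the data $(z,x,c)$, and hence the classes $\omega^\pm_\alpha$. By homogeneity,
\begin{equation}
\langle\Psi^+,\omega^-_\alpha\rangle=\frac{|W|\,(x_1^+)^d}{\kappa(\brho^+)^d}\,\cB^\alpha(\brho^+)\,,\qquad
\langle\omega^+_\alpha,\Psi^-\rangle=\frac{\cB^\alpha(\brho^-)}{\kappa(\brho^-)^d}\,.
\end{equation}
Insert these and \eqref{complete} into \eqref{glue}. The prefactors combine by \eqref{kappa}, and we obtain \eqref{main} on a dense subset of the domain \eqref{phys}. Both sides are meromorphic, so the identity holds throughout. This completes the proof.

We add two remarks. First, if $\omega^-_\alpha$ is represented by a section $\phi(u)$ on a single fiber of $\T\to\ft/X$, then $\langle\Psi^+,\omega^-_\alpha\rangle$ is the contour integral of $\Phi\phi$. Such a block is a superconformal index with an elliptic function inserted. Secondly, fix $(z,x,c)$ and vary the two solid tori independently. By \eqref{main}, the quantities $e^{i\pi\cP}\cI_f$ form a matrix of rank at most $N$. The vanishing of its minors of size $N+1$ gives relations among indices on different lens spaces that do not mention the blocks.

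\subsection{Two abelian examples}

\paragraph{Pure $U(1)$ theory:}
This theory has no Higgs branch, and $\cI_f=p\,\kappa_f$. Its factorization can be checked directly. Let $\zeta=\varsigma_c'/\varsigma_c$. Define a linear map $\eta:\Lambda\to\C$ by the quasi-periods of $\zeta$ on $\ker c$, and by $\eta(\delta)=\zeta(x(\delta))$ when $c(\delta)=1$. Put $L(\brho)=\partial_\sigma\log\vartheta(\sigma;\tau)$, and let $\{b,b'\}=\det(x,b,b')$ in the basis $x^+$. Then
\[
\{a^+,a^-\}=p\,,\qquad\{a^\pm,c\}=\pm x_1^\pm\,,\qquad\{a^\pm,\eta\}=L(\brho^\pm)\,,\qquad\{\eta,c\}=-2\pi i\,,
\]
the last equation being Legendre's relation. The Pl\"ucker relation among these four covectors reads
\begin{equation}
2\pi i\,p=x_1^-\,L(\brho^+)+x_1^+\,L(\brho^-)\,.
\end{equation}
We also have $\varkappa(\brho^-)/\varkappa(\brho^+)=x_1^-/x_1^+$. Together with \eqref{kappa}, this gives \eqref{main} with two blocks:
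\[
\cB=\frac{\kappa}{2\pi i}\Big(\frac{L}{\varkappa},\,1\Big)\quad\text{for }\im\tau>0\,,\qquad\cB=\kappa\,(\varkappa,\,L)\quad\text{for }\im\tau<0\,.
\]

\paragraph{SQED:}
Take $N_f\geq3$ flavors with $w=\pm(u+z_0)+z_j$ and $\sum_{j\geq1}z_j=0$. Let $\ell=1$ for charge $+1$ and $\ell=0$ for charge $-1$. At $\beta=0$ there is a single wall on the circle $\ft/X$. The bundle $\cL^+_\Delta$ has degree $-N_f$ on the wall and degree $0$ elsewhere, so the Euler characteristic of $\cL^+$ is $-N_f$.

A non-zero class in $H^0$, or by Serre duality in $H^2$, would give an elliptic solution of $\phi(u+x_3)=V_1^c(u)^{\pm1}\phi(u)$. This is impossible at generic points, because the zeros and poles of $V^c_1$ lie on different orbits of the translation by $x_3$. Hence $\dim H^1(\T,\cL^+)=N_f$ and $N\leq N_f$, in line with the $N_f$ Higgs vacua of \cite{JLLL}.

\section{A matrix-valued $SL(3,\Z)$ one-cocycle}\label{s:cocycle}

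In \cite{Gadde,JLLL}, each Higgs vacuum is assigned a scalar cocycle built from vortex series. Our construction gives a counterpart with meromorphic entries, which needs no Higgs branch. In this section, $\cong$ denotes equality up to a scalar factor $e^{i\pi P}$, with $P$ a polynomial of degree at most three in $z$.

\paragraph{Result:}
\emph{For each $g\in SL(3,\Z)$ there is an invertible $N\times N$ matrix $X_g(\brho)$, meromorphic away from finitely many real hypersurfaces in $(\tau,\sigma)$, such that}
\begin{equation}\label{cocycle}
X_{g_1g_2}(\brho)\cong X_{g_1}(\brho)\,X_{g_2}(g_1^{-1}\brho)\,,\qquad X_g\cong1\quad\text{for }g\in F\,.
\end{equation}
\emph{Let $h\in H$ and $x'=h^{-1}x$. If $\tau$, $\sigma$ and $x_2'/x_1'$ lie in $\mathbb H$, the vector of blocks transforms as}
\begin{equation}\label{vvmf}
\cB(\brho)\cong\left(\frac{x_1'\,\kappa(\brho)}{x_1\,\kappa(h^{-1}\brho)}\right)^{d}X_h(\brho)\,\cB(h^{-1}\brho)\,.
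\end{equation}

\paragraph{Construction:}
The line $\ker x$ is spanned by $\nu=\operatorname{Re}x\times\im x$, which is the same vector in all positively oriented bases. Its components satisfy $\delta_3^*(\nu)=\im(\bar x_1x_2)$ and $\delta_2^*(\nu)=-\im(\bar x_1x_3)$. To each such basis we attach the covector $c=\pm\delta_3^*$ with $c(\nu)>0$. The orientation of $\T$ in Section \ref{ss:sheaf} is then the same for all of them. Let $\mathcal H_c$ be the quotient of $H^d(\T,\cL^+_c)$ by the kernel of the pairing. It has the basis $\omega^+_1,\dots,\omega^+_N$.

Let $c$ and $c'$ be attached to $x$ and $g^{-1}x$. Choose a saturated rank two sublattice of $\Lambda^*$ containing both, and a covector $a$ that completes it to $\Lambda^*$. Off a real hypersurface, we can choose its sign so that $a(\nu)<0$. There are then positively oriented bases with $(\delta_2^*,\delta_3^*)=(a,c)$ and $(a,c')$, and in both of them $\tau,\sigma\in\mathbb H$. Let $\Phi$ and $\Phi'$ be their integrands, and put $J=\Phi/\Phi'$. By \eqref{shift},
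\begin{equation}\label{J}
J(u+x(\delta))=\frac{V^c_{c(\delta)}(u)}{V^{c'}_{c'(\delta)}(u)}\,J(u)\,.
\end{equation}
By \eqref{ordG}, the $i$-th factor of $J$ has order $[c(\delta)<\ell_i]-[c'(\delta)<\ell_i]$ along $w_i+x(\delta)=0$.

The covectors $c$ and $c'$ have the same sign on $\ker x$. Comparing with \eqref{ordg}, we see that multiplication by $J^{\pm1}$ is an isomorphism $\cL^\pm_{c'}\to\cL^\pm_c$, for every lift $\bz$. These isomorphisms preserve the pairing, so $J$ induces an isomorphism $\mathcal H_{c'}\to\mathcal H_c$. We define $X_g$ as its matrix:
\begin{equation}
(X_g)_{\alpha\alpha'}=\langle J\,\omega'^{+}_{\alpha'},\,\omega^-_\alpha\rangle\,.
\end{equation}
This is invariant under rescaling. It is meromorphic by the argument of Section \ref{ss:basis}. There we use the lift with $c(\bz)=0$, and a polytope that contains $0$ and the values of $c'(\bz)$ on $S$.

\paragraph{The cocycle condition:}
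By \eqref{J}, the ratio $J_{g_1}J_{g_2}/J_{g_1g_2}$ is invariant under translation of $u$ by $x(\Lambda)\otimes X$. This group is generically dense, so the ratio is independent of $u$. For each weight, the corresponding factor has no zeros or poles and has order of growth at most three. It is therefore the exponential of a cubic polynomial in $w_i$. Setting $u=0$ gives the first relation in \eqref{cocycle}.

The same argument shows that other choices of $a$ and of the two bases change $X_g$ only up to $\cong$. For $g\in F$ we have $c=c'$ and may take $J=1$. For $h\in H$ we may use the bases $x$ and $x'$ themselves. Then $J\Psi'^+=\Psi^+$, and expanding both states in their bases gives \eqref{vvmf}.

\section{Summary and future directions}\label{s:end}

We have proved the modular factorization formula for all gauge theories satisfying (A1)--(A3), on all lens spaces and for the full family $S_f$. The sum over Higgs vacua is replaced by a sum over a basis of a finite-dimensional cohomology group. The two solid tori can use the same basis because they share the covector $c$, which is exactly the condition that defines $S_f$.

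Several questions remain open.
\begin{itemize}
\item We have not treated non-zero FI parameters, which would twist the sheaves $\cL^\pm$ by a character of $\Lambda\otimes X$. We have also not treated $S^2\times T^2$, where the two states need not have a common admissible lift.
\item Our basis is obtained from a finite \v Cech complex, and we have no closed formula for it or for $N$ in general. It would be useful to realize it by boundary conditions on $D_2\times T^2$ \cite{LNP}, and to compare it with the vortex series where those converge.
\item We have not determined the cohomology class of $X_g$.
\item Since \eqref{main} is exact for the $\mathcal N=4$ theory, it may be a starting point for the generalized Cardy limits proposed in \cite{JLLL}.
\end{itemize}

\appendix

\section{Special functions and their difference equations}\label{a:special}

For $\tau,\sigma\in\mathbb H$ we use
\begin{equation}
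\begin{aligned}
\theta(w;\tau)&=\prod_{j\geq0}(1-\ee(w+j\tau))(1-\ee(-w+(j+1)\tau))\,,\\
\Gamma(w;\tau,\sigma)&=\prod_{j,k\geq0}\frac{1-\ee(-w+(j+1)\tau+(k+1)\sigma)}{1-\ee(w+j\tau+k\sigma)}\,.
\end{aligned}
\end{equation}
These are extended by $\theta(w;-\tau)=1/\theta(-w;\tau)$ and $\Gamma(w;-\tau,\sigma)=1/\Gamma(w+\tau;\tau,\sigma)$. We set $\vartheta(w;\tau)=\ee(-w/2)\,\theta(w;\tau)$. This function is odd, and $\vartheta(w;-\tau)=-1/\vartheta(w;\tau)$. For $\tau\in\mathbb H$ it equals $Ce^{C'w^2}\varsigma(w)$, where $\varsigma$ is the sigma function of $\Z+\Z\tau$. For a primitive period $\omega$ with quasi-period $\eta$,
\begin{equation}\label{sigma}
\varsigma(w+n\omega)=(-1)^ne^{n\eta(w+n\omega/2)}\varsigma(w)\,.
\end{equation}
For either sign of $\im\tau$ we have \cite{FV}:
\begin{equation}\label{basic}
\begin{gathered}
\Gamma(w+\tau)=\theta(w;\sigma)\Gamma(w)\,,\qquad\Gamma(w+\sigma)=\theta(w;\tau)\Gamma(w)\,,\qquad\Gamma(w)\Gamma(\tau+\sigma-w)=1\,,\\
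\theta(w+\ell\tau;\tau)=(-1)^\ell\,\ee\big(-\bar\ell w-\tfrac12\ell(\ell-1)\tau\big)\,\vartheta(w;\tau)\,.
\end{gathered}
\end{equation}
Let $x=(1,\tau,\sigma)$, $a=\delta_2^*$ and $c=\delta_3^*$. Reading off the products, the order of $\Gamma(w+\ell(\tau+\sigma))$ along $w+x(\delta)=0$ is
\begin{equation}\label{ordG}
[c(\delta)<\ell]-[a(\delta)\geq\ell]\quad(\im\tau>0)\,,\qquad
[c(\delta)\geq\ell]-[a(\delta)\geq\ell]\quad(\im\tau<0)\,.
\end{equation}

We now prove \eqref{shift}. By \eqref{Vcoc} and ellipticity, it suffices to take $\delta=\delta_j\otimes\lambda$. The case $j=1$ is trivial. For $j=2$, the relations \eqref{basic} give
\begin{equation}
\begin{aligned}
\frac{\Phi(u+\lambda\tau)}{\Phi(u)}&=\prod_i\prod_{j=\ell_i}^{\ell_i+\mu_i-1}\theta(w_i+j\tau+\ell_i\sigma;\sigma)\\
&=V^a_\lambda(u)\;\ee\Big(-\sum_i\mu_i\big(\bar\ell_iw_i+\bar\ell_i^2\tau+\tfrac12\bar\ell_i\mu_i\tau+\tfrac12(\bar\ell_i^2-\tfrac14)\sigma\big)\Big)\,.
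\end{aligned}
\end{equation}
The exponent vanishes by \eqref{anom}. For $j=3$ the computation is the same with $\tau$ and $\sigma$ exchanged. If $\im\tau<0$, the identity $\vartheta(w;\tau)=-1/\vartheta(w;-\tau)$ turns the result into $1/V^c_\lambda$, since $\sum_i\mu_i=0$.

\section{The free-field relation}\label{a:free}

We derive \eqref{free} and \eqref{dP}. By \eqref{Gf} and \eqref{Gl}, the order of $\Gamma^\ell_f$ along $w+x(\delta)=0$ is
\[
1-[a(\delta)\geq\ell]-[\tilde a(\delta)\geq\ell]\,.
\]
This is the sum of the two expressions \eqref{ordG} for the bases $x^\pm$, because they share $c$. The ratio of $\Gamma^\ell_f$ to the product in \eqref{free} is thus entire and has no zeros. All the products involved have order of growth at most three. By Hadamard's theorem the ratio is $e^{-i\pi P_\ell(w)}$, with $P_\ell$ of degree at most three.

Next, \eqref{basic} gives $\Gamma(y+\tau+\sigma)=-\vartheta(y;\sigma)\vartheta(y;\tau)\Gamma(y)$. Combined with \eqref{Gl}, this expresses $e^{-i\pi(P_{\ell+1}-P_\ell)}$ in terms of six theta functions. They form three ratios, one for each of the lattices $x(\ker a)$, $x(\ker\tilde a)$ and $x(\ker c)$. In each ratio the two arguments, in homogeneous variables, are linear in $(w,\ell)$ and differ by $\ell$ times a period. By \eqref{sigma}, $\partial_w(P_{\ell+1}-P_\ell)$ is linear in $(w,\ell)$. Hence $\partial_wP_\ell$ is a polynomial of total degree at most two in $(w,\bar\ell)$.

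Finally, in the product $\Gamma_f(w)\Gamma_f(-w)$ only the factors of \eqref{Gf} with $jk=0$ survive. This gives
\[
\Gamma_f(w)\Gamma_f(-w)=-\frac1{\vartheta(w;\sigma)\vartheta(w;\tilde\sigma)}\,.
\]
Induction with \eqref{Gl} then yields $\Gamma^\ell_f(w)\Gamma_f^{1-\ell}(-w)=1$. The two $\Gamma$ functions in \eqref{free} obey the same relation by \eqref{basic}. Therefore $P_\ell(w)+P_{1-\ell}(-w)$ is independent of $w$, and $\partial_wP_\ell$ is even under $(w,\bar\ell)\to(-w,-\bar\ell)$. An even polynomial of degree at most two has the form \eqref{dP}.

\section{Comparison with the $L(p,1)$ index}\label{a:compare}

For $q=s=1$ we have $\tau=\tilde\tau=\hat\tau+\hat\sigma$, and
\[
\Gamma_f(w)=\Gamma(w;\tau,\sigma)\,\Gamma(w+\tilde\sigma;\tau,\tilde\sigma)\,,\qquad\Gamma^\ell_f(w)=\Gamma_f(w+\ell\tau)\,.
\]
Put $y=Q(v)+M(z)+\ell\tau$ and $\mu=Q(\lambda)$. Writing $V^a_\lambda$ with $\vartheta$ and using \eqref{basic}, one weight contributes to \eqref{index} the factor
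\[
(-1)^{\ell\mu}\,\ee\Big(-\tfrac\mu2\big(y-\tfrac\tau2\big)-\tfrac{\mu^2}4(\hat\sigma-\hat\tau)\Big)\,\Gamma(y+\mu\hat\sigma;\tau,\sigma)\,\Gamma(y+(p-\mu)\hat\tau;\tau,\tilde\sigma)\,.
\]
By \eqref{anom}, the sums of $\mu^2(y-\frac\tau2)$, $\mu^3$ and $\mu$ over all weights vanish. Without changing the total product, we can therefore replace the exponential by
\begin{equation}
\ee\Big(-\frac{\mu(p-\mu)}{2p}\big(y-\tfrac\tau2\big)+\frac{\mu(p-\mu)(p-2\mu)}{12p}(\hat\sigma-\hat\tau)\Big)\,.
\end{equation}
This is the zero-point factor of \cite{BNY,RW}, where $\mu$ is reduced modulo $p$. Its product with the two $\Gamma$ functions changes by $(-1)^\mu$ under $\mu\to\mu+p$, so the reduction only affects the sign of a holonomy sector. We keep these signs, as they are required by \eqref{shiftf}; see also the phases in \cite{KY}. A pair of opposite weights contributes $(-1)^\mu$, so they cancel, for example, in $SU(N_c)$ SQCD and in the $SU(N_c)$ $\mathcal N=4$ theory.

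\end{document}
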